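\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Loop Equations for the Circular $\beta$ Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Witte--Forrester hierarchy of loop equations for circular ensembles, for every $N$, every $\re\beta>0$ and a general, possibly singular, potential. All levels follow at once from one integration by parts, the addition formula for the cotangent and the definition of a cumulant. The potential is never varied. For the Dyson ensemble the same integration by parts gives a linear three-term recurrence in one variable, which replaces the multivariable solution scheme for the two-point resolvent. With it we prove the large $N$ expansion to all orders, and reduce the ten orders previously found by computer algebra to a table that can be checked by hand.
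\end{abstract}

\subjclass[2020]{15B52, 60B20}
\maketitle

\section{Introduction}

Integration by parts in an eigenvalue integral produces exact relations between correlation functions. When these are written for the connected correlators of a resolvent they are called loop equations, and they are the usual starting point for large $N$ expansions. We consider the circular ensembles, whose eigenvalue density is proportional to
\begin{equation}\label{pdf}
 \Omega=\prod_{j=1}^N w(\zeta_j)\prod_{1\le j<k\le N}|\zeta_j-\zeta_k|^{2\kappa},
 \qquad \zeta_j=e^{i\theta_j},\quad w=e^{-V},\quad \beta=2\kappa .
\end{equation}

The main theorem of Witte and Forrester \cite[Props.~3.1 and 3.3]{WF} is the complete hierarchy of loop equations for \eqref{pdf}, based on the Riesz--Herglotz kernel $(\zeta+z)/(\zeta-z)$. They derive the first equation, work out how an insertion operator acts on four families of correlators, and then ascend by induction. As an application they take $V=0$ and solve the hierarchy by computer algebra, through ten orders in $1/N$, for the two-point resolvent $W_2$.

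We simplify both steps. The hierarchy is Theorem~\ref{main}, where the three cases of \cite{WF} appear as one formula $L(I)=0$, indexed by a tuple $I$ of spectator variables. With $U$ denoting the unconnected correlators, the proof consists in observing that
\[
 \sum_{J\subseteq I}L(J)\,U(I\setminus J)
\]
is the integral of a total derivative. Since $U(\emptyset)=1$, every $L(I)$ must vanish.

For the application we fix one eigenvalue and integrate by parts against a ratio of characteristic polynomials. The resulting equation closes, so $W_3,W_4,\ldots$ never have to be computed. It amounts to the recurrence
\[
 \kappa N b_l=\big(1-(l-1)\kappa\big)b_{l-1}+\Big((l\kappa-1)t-\frac ql\,\partial_u\Big)b_l-\kappa(l+1)q\,b_{l+1},
 \qquad b_0=1,
\]
where $u=z_2/(z_1-z_2)$, $t=1+2u$, $q=u(1+u)$, and $W_2(z_1,z_2)=-4Nq\,b_1$ for $|z_2|<1<|z_1|$. Iterating it gives the expansion of \cite[Prop.~4.5]{WF}. The form of that expansion was fixed there by a balancing argument. Here it comes with error bounds for all $\re\kappa>0$.

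Notation and hypotheses are set out in \S\ref{defs}, and the hierarchy is proved in \S\ref{loop}. A reader interested only in the main theorem needs nothing further. The Dyson ensemble is treated in \S\ref{dyson}, with explicit evaluations in \S\ref{explicit}. In \S\ref{survey} we compare our arguments with earlier ones and say what we have borrowed.

\section{Definitions for general \texorpdfstring{$N$, $\beta$}{N, beta} and potential}\label{defs}

Throughout, $N\ge1$ and $\re\kappa>0$. We write $\av{F}=Z_N^{-1}\int F\,\Omega\prod_j d\theta_j/2\pi$, where the normalisation $Z_N$ is assumed to be non-zero.

The weight $w$ is any absolutely continuous complex function on the unit circle $\T$, and $V'w$ means $-dw/d\zeta$. Thus $V'w$ is integrable and integration by parts around $\T$ leaves no boundary term. These are the standing assumptions of \cite[(2.3), (2.4)]{WF}. If $w$ is smooth away from finitely many points of $\T$, they say that $V'w$ is integrable and $w$ has no jumps. In particular $V$ may be singular on $\T$, and nothing is required of it elsewhere.

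Put $D_x=x\partial_x$ and $D_j=D_{\zeta_j}=-i\partial/\partial\theta_j$. For $z\notin\T$ let
\[
 K(\zeta,z)=\frac{\zeta+z}{\zeta-z},\qquad A(z)=\sum_{j=1}^N K(\zeta_j,z),\qquad
 B(z)=\sum_{j=1}^N K(\zeta_j,z)V'(\zeta_j).
\]
The kernel $K$ is antisymmetric and obeys the cotangent addition formula
\begin{equation}\label{add}
 K(a,b)\big[K(a,z)-K(b,z)\big]=1-K(a,z)K(b,z),
\end{equation}
both sides being $-2z(a+b)/\big((a-z)(b-z)\big)$.

Cumulants are defined by requiring that $\av{F_1\cdots F_n}$ be the sum, over all set partitions of the factors, of the product of the cumulants of the blocks. They are multilinear, and a cumulant of two or more entries vanishes if one entry is constant. For a tuple $I=(z_1,\ldots,z_m)$, the notation $J\subseteq I$ refers to its $2^m$ sub-tuples. We set
\[
 A_I=\prod_{i=1}^mA(z_i),\qquad U(I)=\av{A_I},\qquad [F]_I=\av{F,A(z_1),\ldots,A(z_m)}_c .
\]
The connected resolvents and potential resolvents of \cite{WF} are
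\[
 W_{m+1}(z,I)=[A(z)]_I,\qquad P_{m+1}(z;I)=\big[B(z)-V'(z)A(z)\big]_I ,
\]
and we usually drop their subscripts. The potential will enter only through $P(z;I)+V'(z)W(z,I)=[B(z)]_I$, which makes sense even where $V'(z)$ does not.

\section{The loop equations for general \texorpdfstring{$N$, $\beta$}{N, beta} and potential}\label{loop}

\begin{lemma}\label{ibp}
For smooth functions $g_1,\ldots,g_N$ on $\T^N$,
\[
 \Big\langle\sum_j\big(D_jg_j-\zeta_jV'(\zeta_j)g_j\big)+\kappa\sum_{j<k}K(\zeta_j,\zeta_k)(g_j-g_k)\Big\rangle=0 .
\]
\end{lemma}

\begin{proof}
The factor $|\zeta_j-\zeta_k|^{2\kappa}$ is continuous, and its derivative under $D_j$ is $\kappa K(\zeta_j,\zeta_k)|\zeta_j-\zeta_k|^{2\kappa}$, which is integrable because $\re\kappa>0$. So $g_j\Omega$ is a product of absolutely continuous periodic functions of $\theta_j$, and $D_j(g_j\Omega)$ is integrable on $\T^N$ with integral zero. Sum over $j$.
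\end{proof}

\begin{theorem}[Witte--Forrester]\label{main}
Let $m\ge0$ and $I=(z_1,\ldots,z_m)$, with $z,z_1,\ldots,z_m\notin\T$. Then $L(I)=0$, where
\begin{align*}
 L(I)={}&(\kappa-1)\partial_zW(z,I)
 -\frac{\kappa}{2z}\Big(W(z,z,I)+\sum_{J\subseteq I}W(z,J)W(z,I\setminus J)-N^2\delta_{m,0}\Big)\\
 &-P(z;I)-V'(z)W(z,I)+\tfrac12(\kappa N+1-\kappa)\,\partial_xW(x,I)\big|_{x=0}\\
 &+\sum_{i=1}^m\Big(\frac1{z_i}-\partial_{z_i}\Big)
 \Big\{K(z_i,z)\big[W(I)-W(z,I\setminus z_i)\big]-W(z,I\setminus z_i)+N\delta_{m,1}\Big\}.
\end{align*}
If a variable equals $0$ or $\infty$, or if $z=z_i$, the equation is read as a limit.
\end{theorem}

As $A(0)=N$, we have $W(0,I)=N\delta_{m,0}$, so the derivative at $x=0$ is the limit written in \cite{WF}. The case $m=0$ is then their Proposition~3.1, and the cases $m=1$ and $m\ge2$ are the two equations of their Proposition~3.3.

\begin{proof}
We may assume that the variables are finite and non-zero, and that no $z_i$ equals $z$. Apply Lemma~\ref{ibp} with
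\[
 g_j=f(\zeta_j)A_I,\qquad f(\zeta)=\frac{K(\zeta,z)}{\zeta}=\frac{K(\zeta,z)-1}{z}-\frac1\zeta .
\]
By \eqref{add},
\[
 K(a,b)\big[f(a)-f(b)\big]=\frac{1-K(a,z)K(b,z)}{z}+\frac1a+\frac1b ,
\]
and at $b=a$ the left side becomes $2D_af(a)=2\big(1/a-\partial_zK(a,z)\big)$. Write the sum over $j<k$ as half the sum over all $j,k$, less half the diagonal, and note that $\sum_j1/\zeta_j=\frac12A'(0)$. The terms in which $A_I$ is not differentiated then add up to $XA_I$, with
\[
 X=(\kappa-1)A'(z)-\frac{\kappa}{2z}\big(A(z)^2-N^2\big)-B(z)+\tfrac12(\kappa N+1-\kappa)A'(0).
\]
In each remaining term a factor $A(y)$ of $A_I$ is replaced by $Y(y)=\sum_jK(\zeta_j,z)\,\partial_{\zeta_j}K(\zeta_j,y)$. Now $\partial_\zeta K(\zeta,y)=(y^{-1}-\partial_y)\big(K(\zeta,y)-1\big)$, so \eqref{add} at the points $(y,z,\zeta_j)$ gives
\[
 Y(y)=\Big(\frac1y-\partial_y\Big)\Big\{K(y,z)\big[A(y)-A(z)\big]-A(z)+N\Big\}.
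\]
The lemma therefore states that
\begin{equation}\label{moments}
 \av{XA_I}+\sum_{i=1}^m\av{Y(z_i)A_{I\setminus z_i}}=0 .
\end{equation}

Expand these averages as sums over set partitions. Sort the partitions by the set $J$ of spectators that share a block with a factor standing in front of $A_I$. The other spectators are partitioned freely, and so contribute $U(I\setminus J)$. With one factor in front, or two, this reads
\begin{align}
 \av{FA_I}&=\sum_{J\subseteq I}[F]_J\,U(I\setminus J),\label{one}\\
 \av{A(z)A(z)A_I}&=\sum_{J\subseteq I}\Big(W(z,z,J)+\sum_{J'\subseteq J}W(z,J')W(z,J\setminus J')\Big)U(I\setminus J),\label{two}
\end{align}
since the two factors lie either in one block or in two. Use \eqref{two} for the quadratic term of $X$, and \eqref{one} for all other terms of \eqref{moments}. In particular the $i$th summand there becomes $\sum_{J\ni z_i}[Y(z_i)]_{J\setminus z_i}U(I\setminus J)$. In the coefficient of $U(I\setminus J)$, $X$ supplies the first two lines of $L(J)$ and $Y$ supplies the third. Hence
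\[
 \sum_{J\subseteq I}L(J)\,U(I\setminus J)=0\qquad\text{for every } I .
\]
For a shortest $I$ with $L(I)\ne0$ the left side would equal $L(I)$, so there is no such $I$.
\end{proof}

\section{Large \texorpdfstring{$N$}{N} solution for the Dyson circular ensemble in the global regime}\label{dyson}

From now on $V=0$. Then $Z_N=\Gamma(1+N\kappa)/\Gamma(1+\kappa)^N$ \cite[Prop.~4.7.2]{F10}, of which we need only that it is non-zero. Let $p_k=\sum_j\zeta_j^k$. We have $A(z)=N+2\sum_{k\ge1}p_{-k}z^k$ inside $\T$, and $A(z)=-N-2\sum_{k\ge1}p_kz^{-k}$ outside. By rotation invariance $W_1=\pm N$, and $W_2$ vanishes when its arguments are on the same side of $\T$. For $|z_2|<1<|z_1|$,
\begin{equation}\label{W2}
 W_2(z_1,z_2)=-4\sum_{k\ge1}S_kz^k,\qquad z=\frac{z_2}{z_1},\qquad S_k=\av{p_kp_{-k}} .
\end{equation}
The moments $m_k$ of \cite{WF}, that is, the Fourier coefficients of the connected two-point density, are $m_k=S_k-N$ for $k\ge1$.

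Let $\av{\cdot}_0$ be the average with $\zeta_N$ fixed at $1$. Rotation invariance gives $S_k=N\av{p_{-k}}_0$. For $|z|<1$ define
\[
 \Pi=\prod_{j=1}^{N}\frac{\zeta_j-y}{\zeta_j-z},\qquad
 \Pi_*=\prod_{j=1}^{N-1}\frac{\zeta_j-y}{\zeta_j-z},\qquad
 H=\av{\Pi}_0,\qquad R=\av{\Pi_*}_0=\frac{1-z}{1-y}\,H .
\]
Then
\begin{equation}\label{SH}
 \sum_{k\ge1}S_kz^k=-N\,D_yH\big|_{y=z}.
\end{equation}
We expand $H$ about $y=z$, putting
\[
 u=\frac z{1-z},\quad s=u-\frac y{1-y},\quad t=1+2u,\quad q=u(1+u),\qquad H=\sum_{l\ge0}b_l(u)s^l .
\]
Thus $b_0=1$, and \eqref{W2} and \eqref{SH} give $W_2=-4Nq\,b_1$.

\begin{proposition}\label{closed}
We have
\begin{equation}\label{pde}
 y(D_z+D_y)R=\kappa(z-y)\,D_y(N-D_y)H .
\end{equation}
Consequently, for $l\ge1$,
\begin{equation}\label{rec}
 \kappa N b_l=\big(1-(l-1)\kappa\big)b_{l-1}+\Big((l\kappa-1)t-\frac ql\,\partial_u\Big)b_l-\kappa(l+1)q\,b_{l+1}.
\end{equation}
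\end{proposition}

\begin{proof}
Both sides of \eqref{pde} are polynomials in $y$, so we may take $y\notin\T$ and $y\ne z$. With $K_j=K(\zeta_j,y)$, let
\[
 g_j=\tfrac12(K_j-K_N)\Pi=\frac{y}{1-z}\,\frac{1-\zeta_j}{\zeta_j-y}\,\Pi_* .
\]
Since $g_N=0$, the proof of Lemma~\ref{ibp} needs no integration over $\zeta_N$, and the lemma holds for $\av{\cdot}_0$.

From $(N-2D_y)\Pi=\sum_jK_j\Pi$ and $2D_yK_j=K_j^2-1$ we get $(N-2D_y)^2\Pi=\big(N+\sum_{j\ne k}K_jK_k\big)\Pi$. So by \eqref{add},
\[
 \sum_{j<k}K(\zeta_j,\zeta_k)(g_j-g_k)=\tfrac12\sum_{j<k}(1-K_jK_k)\,\Pi=D_y(N-D_y)\Pi .
\]
For $j<N$ the difference $g_j-\frac{y}{z-y}\Pi_*$ does not depend on $\zeta_j$, because it is bounded at infinity and its pole at $\zeta_j=z$ cancels. As $\Pi_*$ is homogeneous of degree zero in all its variables,
\[
 \sum_{j<N}D_jg_j=\frac{y}{z-y}\sum_{j<N}D_j\Pi_*=-\frac{y}{z-y}(D_z+D_y)\Pi_* .
\]
This proves \eqref{pde}.

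In the variables $(u,s)$, with $Q=y/(1-y)^2=q-ts+s^2$, we have
\begin{gather*}
 D_y=-Q\partial_s,\qquad D_z+D_y=q\partial_u+s(t-s)\partial_s,\\
 (D_z+D_y)\log\frac{1-z}{1-y}=-s,\qquad \frac{(z-y)(1-y)}{y(1-z)}=\frac sQ .
\end{gather*}
Hence \eqref{pde} becomes $\big(q\partial_u+s(t-s)\partial_s-s\big)H=-\kappa s\,\partial_s(N+Q\partial_s)H$. The coefficient of $s^l$, divided by $l$, is \eqref{rec}.
\end{proof}

To sum the expansion over $k$ we need a crude bound on $S_k$. For real $\kappa$ the trivial bound $|S_k|\le N^2$ would do, and the next lemma is needed only for non-real $\kappa$.

\begin{lemma}\label{crude}
$S_k=O(Nk^4)$, uniformly in $k,N\ge1$ and $\re\kappa>0$.
\end{lemma}

\begin{proof}
Write $R=\sum R_{a,k}y^az^k$, where $R_{a,k}=0$ unless $0\le a<N$ and $k\ge0$. Put $G_{a,k}=\kappa a(N-a)(R_{a,k}-R_{a-1,k})$. Multiplying \eqref{pde} by $(1-z)/y$ and comparing coefficients gives
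\[
 (a+k)R_{a,k}+G_{a,k}=(a+k-1)R_{a,k-1}+G_{a+1,k-1}.
\]
Call the common value $(a+k)E_{a,k}$ when $0\le a<N$, $k\ge0$ and $a+k\ge1$. Otherwise set $E_{a,k}=0$. Note that $E_{a,0}=0$. We claim that, in the Euclidean norm,
\begin{equation}\label{step}
 \big\|(R_{a,k},E_{a-1,k+1})\big\|\le\Big(1+\frac1\sigma\Big)\big\|(R_{a-1,k},E_{a,k})\big\|,
 \qquad 0\le a\le N,\quad k\ge0,\quad\sigma=a+k\ge1 .
\end{equation}
For $a=0$ and $a=N$ this holds because $E_{0,k}=R_{0,k}$ and $E_{N-1,k+1}=(1-1/\sigma)R_{N-1,k}$. For the other $a$, put $E'=R_{a-1,k}+G_{a,k}/\sigma$. Since $E_{a,k}=R_{a,k}+G_{a,k}/\sigma$,
\[
 |R_{a-1,k}|^2+|E_{a,k}|^2-|R_{a,k}|^2-|E'|^2=\frac{2a(N-a)\re\kappa}{\sigma}\,|R_{a,k}-R_{a-1,k}|^2\ge0 ,
\]
and \eqref{step} follows from $E_{a-1,k+1}=E'-R_{a-1,k}/\sigma$.

Let $\mathcal E_n$ be the sum of $|R_{a,k}|^2+|E_{a-1,k+1}|^2$ over $a,k\ge0$ with $a+2k=n$. Then $\mathcal E_0=1$. As $\sigma\ge n/2$, \eqref{step} gives $\mathcal E_n\le(1+2/n)^2\mathcal E_{n-1}$. Therefore $|R_{a,k}|\le\binom{a+2k+2}{2}$. The lemma follows, since \eqref{SH} gives $S_k=N\big(1-\sum_{a\le k}aR_{a,k-a}\big)$.
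\end{proof}

Let $T$ be the linear operator on power series $\sum_lb_l(u)s^l$ that replaces $b_0$ by $0$, and $b_l$ by the right side of \eqref{rec} for $l\ge1$. It does not depend on $N$, and \eqref{rec} reads
\begin{equation}\label{fix}
 H=1+(\kappa N)^{-1}TH .
\end{equation}
Define polynomials $b_{l,r}(u)$ by $T^r1=\sum_lb_{l,r}s^l$, and let $a_r(k)$ be the coefficient of $z^k$ in $q\,b_{1,r}$.

\begin{proposition}\label{expansion}
Fix $\kappa$ with $\re\kappa>0$. Then $a_r$ is a polynomial in $k$ of degree at most $r$. There is a constant $C=C(\kappa)$ such that $|a_r(k)|\le(Ck)^r$ for all $k,r\ge1$, and
\begin{equation}\label{Sseries}
 m_k+N=N\sum_{r\ge1}\frac{a_r(k)}{(\kappa N)^r}\qquad\text{whenever } 1\le k<|\kappa|N/C .
\end{equation}
For every $M\ge1$ and $\rho<1$, uniformly for $|z_2|<1<|z_1|$ with $|z_2/z_1|\le\rho$,
\begin{equation}\label{Wseries}
 W_2(z_1,z_2)=-4Nq\sum_{r=1}^M\frac{b_{1,r}}{(\kappa N)^r}+O(N^{-M}).
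\end{equation}
\end{proposition}

\begin{proof}
For a power series $F$ in $s,u$ and $d\ge1$, let $\|F\|_d$ be the sum of the moduli of its coefficients of total degree at most $d$. By inspection of \eqref{rec}, $T$ raises the degree of a monomial by $0$ or $1$, and $\|TF\|_d\le C_0d\,\|F\|_d$ with $C_0=6(1+|\kappa|)$. So $T^r1$ has degree at most $r$, and its coefficient $\tau_{r,d}$ of $su^{d-1}$ satisfies $|\tau_{r,d}|\le(C_0d)^r$.

The coefficient of $z^k$ in $qu^{d-1}=z^d/(1-z)^{d+1}$ is $\binom kd$. Hence $a_r(k)=\sum_{d=1}^r\binom kd\tau_{r,d}$. Using $d^d/d!\le e^d$,
\[
 |a_r(k)|\le\sum_{d=1}^{\min(k,r)}\frac{k^d}{d!}(C_0d)^r\le(C_0k)^r\sum_{d=1}^re^d\le(Ck)^r,\qquad C=2eC_0 .
\]
For the same reason $S_k$ involves only the terms of $H$ of degree at most $k$. Iterating \eqref{fix} shows that $\sum_r(\kappa N)^{-r}T^r1$ converges to $H$ in $\|\cdot\|_k$ when $C_0k<|\kappa|N$. This gives \eqref{Sseries}.

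Let $\Delta_k$ be $S_k$ minus the first $M$ terms of the series in \eqref{Sseries}. If $2Ck\le|\kappa|N$, then $\Delta_k=O\big(N(k/N)^{M+1}\big)$. Otherwise $k/N$ is bounded below, and the bound on $a_r$ together with Lemma~\ref{crude} gives $\Delta_k=O\big(Nk^4(k/N)^{M+1}\big)$. In both cases $\Delta_k=O(k^{M+5}N^{-M})$, and summing in \eqref{W2} yields \eqref{Wseries}.
\end{proof}

In particular \eqref{Sseries} covers the range $k=o(N)$ of \cite[Cor.~4.1]{WF}.

\section{Explicit evaluations for the Dyson circular ensemble}\label{explicit}

\subsection{The first ten orders}
In the original variables $t=(z_1+z_2)/(z_1-z_2)$ and $q=z_1z_2/(z_1-z_2)^2$. Because $q\partial_ut=2q$ and $q\partial_uq=tq$, iterating $T$ gives $b_{l,r}=0$ for $r<l$, and
\[
 b_{l,l+n}=\prod_{i=1}^{l-1}(1-i\kappa)\sum_{0\le2j\le n}c_l^{n,j}\,t^{n-2j}q^j .
\]
Here $c_0^{n,j}=\delta_{n,0}\delta_{j,0}$, coefficients outside $0\le2j\le n$ are zero, and for $l\ge1$
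\begin{equation}\label{crec}
 c_l^{n,j}=c_{l-1}^{n,j}+\Big(l\kappa-1-\frac jl\Big)c_l^{n-1,j}-\frac{2(n+1-2j)}{l}\,c_l^{n-1,j-1}
 +\kappa(l+1)(l\kappa-1)\,c_{l+1}^{n-2,j-1}.
\end{equation}
For $j=0$ the solution is the complete homogeneous symmetric polynomial of degree $n$ in $\kappa-1,\ldots,l\kappa-1$. In particular $c_1^{n,0}=(\kappa-1)^n$. Table~\ref{tab} lists every other coefficient needed through order $N^{-9}$, each entry being one application of \eqref{crec}.

\begin{corollary}
Uniformly as in Proposition~\ref{expansion},
\[
 W_2(z_1,z_2)=-\frac{4q}{\kappa}\sum_{n=0}^9\frac1{(\kappa N)^n}\sum_{0\le2j\le n}c_1^{n,j}\,t^{n-2j}q^j+O(N^{-10}).
\]
\end{corollary}

The inner sums begin
\[
 1,\qquad(\kappa-1)t,\qquad(\kappa-1)^2(t^2+2q),\qquad(\kappa-1)t\big[(\kappa-1)^2t^2+2(4\kappa^2-7\kappa+4)q\big],
\]
and all ten agree with \cite[Prop.~4.5]{WF}.

\begin{table}[ht]
\footnotesize
\[
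\begin{array}[t]{c|l}
 n,j & l=1\\ \hline
 2,1 & 2,-4\\
 3,1 & -8,22\\
 4,1 & 22,-76,108\\
 4,2 & 16,-52,72\\
 5,1 & -52,214,-384\\
 5,2 & -136,516,-884\\
 6,1 & 114,-540,1152,-1452\\
 6,2 & 720,-3096,6192,-7632\\
 6,3 & 272,-1104,2124,-2584\\
 7,1 & -240,1278,-3126,4666
\end{array}
\qquad
\begin{array}[t]{c|l}
 n,j & l=1\\ \hline
 7,2 & -3072,14664,-33096,47368\\
 7,3 & -3968,17744,-38184,53336\\
 8,1 & 494,-2908,7964,-13564,16028\\
 8,2 & 11616,-60636,151104,-242496,280824\\
 8,3 & 34304,-166720,393080,-609688,698048\\
 8,4 & 7936,-36704,83296,-126248,143440\\
 9,1 & -1004,6454,-19468,36940,-49624\\
 9,2 & -40776,230172,-623940,1098240,-1419720\\
 9,3 & -230144,1203168,-3064848,5169360,-6540864\\
 9,4 & -176896,876896,-2140400,3507776,-4375472
\end{array}
\]
\[
\begin{array}{c|l}
 n,j & l=2\\ \hline
 2,1 & 4,-10,8\\
 3,1 & -20,72,-104,60\\
 4,1 & 64,-296,600,-638,292\\
 4,2 & 36,-142,266,-280,136\\
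 5,1 & -168,936,-2396,3576,-3072,1176\\
 5,2 & -336,1572,-3602,5142,-4488,1848\\
 6,1 & 396,-2550,7768,-14578,17712,-12906,4272\\
 6,2 & 1896,-10116,26860,-46720,55800,-42168,15168\\
 6,3 & 608,-2856,6932,-11452,13488,-10416,3968\\
 7,1 & -876,6336,-22104,49104,-75216,78216,-49800,14580\\
 7,2 & -8448,50040,-148740,297456,-434592,454668,-305232,97920\\
 7,3 & -9280,48168,-129076,240840,-340180,356184,-247168,84480
\end{array}
\]
\[
\begin{array}[t]{c|l}
 n,j & l=3\\ \hline
 2,1 & 6,-18,20\\
 3,1 & -36,162,-306,240\\
 4,1 & 132,-780,2064,-2916,1792\\
 4,2 & 60,-282,678,-936,616\\
 5,1 & -384,2772,-9328,18456,-21092,10752\\
 5,2 & -612,3486,-10218,19104,-22008,12096
\end{array}
\qquad
\begin{array}[t]{c|l}
 n,j & l=4\\ \hline
 2,1 & 8,-28,40\\
 3,1 & -56,304,-708,700
\end{array}
\]
\caption{The coefficients $\gamma_0,\gamma_1,\ldots$ of $c_l^{n,j}=\sum_{i=0}^n\gamma_i\kappa^i$. The computed entries with $l=1$ satisfy $\gamma_{n-i}=(-1)^n\gamma_i$, so for these only $i\le n/2$ is shown.}\label{tab}
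\end{table}

\begin{remark}
Let $k,N\to\infty$ with $k/N\to x<|\kappa|/C$. Dominated convergence in \eqref{Sseries} gives
\[
 \frac{S_k}{N}\longrightarrow\sum_{n\ge0}\frac{(x/\kappa)^{n+1}}{(n+1)!}\sum_j2^{n-2j}c_1^{n,j}.
\]
The first ten coefficients are the structure function polynomials of \cite{FJM}, as recovered in \cite{WF}. For example, $n=3$ gives $(\kappa-1)(\kappa^2-\frac{11}6\kappa+1)$.
\end{remark}

\subsection{Low index moments}
The recurrence also gives the rational forms of \cite[Prop.~4.6]{WF} directly, with no Pad\'e fit.

\begin{corollary}\label{low}
For $N\ge2$,
\[
 m_1+N=\frac{N}{\kappa N+1-\kappa},\qquad
 m_2+N=\frac{2N}{\kappa N+1-\kappa}+\frac{2(\kappa-1)N}{(\kappa N+2-\kappa)(\kappa N+1-2\kappa)} .
\]
\end{corollary}

\begin{proof}
We have $S_1=Nb_1(0)$ and $S_2=N\big(2b_1(0)+b_1'(0)\big)$. The lowest coefficients of \eqref{rec} are
\begin{gather*}
 (\kappa N+1-\kappa)b_1(0)=1,\qquad(\kappa N+1-2\kappa)b_2(0)=(1-\kappa)b_1(0),\\
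 (\kappa N+2-\kappa)b_1'(0)=2(\kappa-1)b_1(0)-2\kappa b_2(0).
\end{gather*}
Solve these in turn.
\end{proof}

\section{A brief comparison with earlier derivations}\label{survey}

Theorem~\ref{main} and the explicit ten-order expansion are due to Witte and Forrester \cite{WF}. Lemma~\ref{ibp} is the standard integration by parts of Aomoto \cite{Ao} and Johansson \cite{Jo}. For $C^1$ potentials on the circle, see Lambert \cite[Lemma~2.1]{La}.

We know of two earlier ways to reach the higher equations. The first varies the potential, either through the insertion operator, as in \cite{WF}, or through finitely many parameters, as Borot and Guionnet do on an interval \cite[Thms.~3.1 and 3.2]{BG}. The latter is the shortest earlier argument known to us, and it can be carried over to the circle. It proves the first equation for a family of perturbed ensembles, identifies cumulants with derivatives in the parameters, and differentiates the resulting nonlinear equation. The proof in \S\ref{loop} dispenses with these steps. It stays in one ensemble, and once the integration by parts is done it only regroups a finite sum.

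The second way derives the equations for moments and then converts them. Forrester, Rahman and Witte \cite{FRW} do this for the Laguerre and Jacobi weights, treating two base cases and giving the general induction in an appendix. Our proof follows their order of steps, and theirs is the closest precedent for it. See also \cite{DR}, and \cite[App.~A]{BMP} for the passage from cumulants back to moments. Formula \eqref{one} is the classical moment--cumulant recursion \cite{Sm}, and \eqref{two} is equivalent to the two-factor case of the Leonov--Shiryaev formula \cite{LS}. The ingredients of \S\ref{loop} are therefore familiar, and what we add is economy. The whole conversion is one triangular identity with no separate base cases, and the addition formula delivers both the pair terms and the spectator terms in their final form.

The change of method is larger in \S\ref{dyson}. Second order equations for averaged characteristic polynomials, of which \eqref{pde} is an example, are known as BPZ equations; see \cite[\S3]{Ru}. The recurrence \eqref{rec} is a relative of Forrester's differential-difference system for Selberg correlation integrals \cite{F93}, \cite[\S4.6.4]{F10}. Fixing one eigenvalue is a standard device. Qu and Valk\'o \cite{QV} use it for the pair correlation of the $\mathrm{Sine}_\beta$ process, and for even $\beta$ they also obtain a tridiagonal differential system. Individual moments, including those of Corollary~\ref{low}, can be computed with Jack polynomials \cite{JM}, \cite[App.~B]{FRW}, and $1/N$ expansions of multiplicative functionals are studied in \cite{X}. We have not found in the literature the use of \eqref{rec} to generate and justify the global expansion of $W_2$ for all $\re\beta>0$.

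\end{document}
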